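\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\weight}{\operatorname{weight}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Isolating Mahler equations for Zeckendorf numeration]
  {Isolating Mahler equations for Zeckendorf numeration: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weighted automata; regular sequences; Zeckendorf numeration;
  Fibonacci word; Mahler equations}
\subjclass[2020]{11B85, 68Q45}

\begin{abstract}
  Carton and Yassawi proved that every solution of an isolating Z-Mahler
  equation over a commutative ring is Z-regular, where Z is the Zeckendorf
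  numeration. We give a short, self-contained proof. It needs no automaton
  for Zeckendorf arithmetic and no estimate involving the golden ratio,
  and rests on the fact that Zeckendorf expansions are ordered
  lexicographically. It also gives better bounds on the number of states.
  Combined with two classical results, the argument extends to all Pisot
  numerations.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By Christol's theorem \cite{Christol}, a power series over $\mathbb{F}_q$
is algebraic exactly when a finite automaton computes its $n$-th
coefficient from the base-$q$ digits of~$n$. Over other rings, the role of
automatic sequences is taken by the \emph{regular} sequences of Allouche
and Shallit \cite{AS}, and that of algebraic equations by Mahler equations.
In particular, Becker \cite{Becker} and Dumas \cite{Dumas} proved that a
series satisfying $f(x)=\sum_{i=1}^d A_i(x)f(x^{k^i})$, with polynomials
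$A_i$, is $k$-regular.

Carton and Yassawi \cite{CY} carried this result over to the Zeckendorf
numeration~Z. Let $\phi(n)$ be the integer obtained by appending a $0$ to
the Zeckendorf expansion of~$n$. For a commutative ring~$R$, define $\Phi$
on $R[[x]]$ by $\Phi\bigl(\sum_n f_nx^n\bigr)=\sum_n f_nx^{\phi(n)}$. An
\emph{isolating Z-Mahler equation} of \emph{exponent}~$d$ and
\emph{height}~$h$ has the form
\begin{equation}\label{eq:mahler}
  f=\sum_{i=1}^d A_i(x)\,\Phi^i(f),
\end{equation}
where the $A_i\in R[x]$ have maximal degree~$h$. The main result of
\cite{CY}, Theorem~1 there, is that each solution of~\eqref{eq:mahler} is
generated by a weighted automaton. We prove it in the following form, in
which $[w]_Z$ is the integer represented by the word~$w$.

\begin{theorem}\label{thm:main}
  Let $R$ be a commutative ring and let $f=\sum_{n\ge0}f_nx^n\in R[[x]]$
  satisfy~\eqref{eq:mahler}. There is a weighted automaton~$\mathcal{A}$
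  over~$R$, with at most $4d(h+1)(2h+1)$ states, such that
  \[
    \weight_{\mathcal{A}}(w)=f_{[w]_Z}\qquad\text{for all } w\in\{0,1\}^*.
  \]
  In particular $f$ is Z-regular. If $R$ is finite, the same function is
  computed, most significant digit first, by a deterministic automaton
  with at most $(4h+2)|R|^{2d(h+1)}$ states.
\end{theorem}

For $h\ge1$, the corresponding bounds in \cite[Lemma~31 and
Theorem~29]{CY} are $45dh(3h+1)$ and $|R|^{O(dh^2)}$.

The difficulty is that $\phi$ is not additive. The proof in \cite{CY},
which is the only earlier one that we know, deals with this through the
defect $\phi(m+n)-\phi(m)-\phi(n)$. The defect is first bounded using
Binet's formula. An automaton computing it is then derived from the
regularity of the set of representations of zero, which belongs to
Frougny's theory of normalisation \cite{Frougny}. Finally this automaton is
run, behind a buffer of digits, inside a weighted automaton whose paths are
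analysed in a series of lemmas.

Our proof has none of these steps. We call the list of differences
$\phi(n)-\phi(n-j)$, for $-1\le j\le 2h$, the \emph{pattern} of~$n$. The
point is that, taken together, these differences update themselves: when a
digit is appended to~$n$, the new pattern can be read off the old one. The
reason is that $\phi(n+1)-\phi(n)$ equals $2$ if $n$ is a value of~$\phi$,
and $1$ if it is not. The pattern also says which matrix takes the
coefficients around~$n$ to those around the new integer, and this gives
the automaton.

The ingredients have precedents. The quantities that we propagate, the
coefficients of the series $x^j\Phi^i(f)$, are those of Becker's argument
and of \cite[Proposition~28]{CY}; vectors of shifted terms are used
similarly, for integer bases, in \cite{HKL}. The description of
$\phi(n+1)-\phi(n)$ by the Fibonacci word is classical, see for instance
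\cite{DT,AD}, and patterns are a form of the higher block presentation of a
substitution \cite{Queffelec}. Matrix products steered by a deterministic
automaton are the graph directed representations of Rigo and Stipulanti
\cite{RS}. Our contribution is the observation that patterns can replace
the whole analysis of the defect.

In Section~\ref{sec:prelim} we fix notation and put~\eqref{eq:mahler} in
vector form. Theorem~\ref{thm:main} is proved in
Sections~\ref{sec:gaps} and~\ref{sec:proof}. The only result quoted there
is the number of factors of the Fibonacci word, and it serves only to count
states. In Section~\ref{sec:Pisot}, which is not needed for
Theorem~\ref{thm:main}, we prove the extension to Pisot numerations that is
anticipated in \cite{CY}.

\section{Weighted automata and Z-Mahler equations}\label{sec:prelim}

\subsection{Notation}

Let $B=\{0,1\}$, and let $F_0=1$, $F_1=2$ and $F_{i+2}=F_{i+1}+F_i$. The
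value of a word over~$B$ is $[b_k\cdots b_0]_Z\coloneqq\sum_i b_iF_i$. A
word is \emph{admissible} if it has no factor~$11$. Zeckendorf's theorem
says that the admissible words of length~$L$, listed in lexicographic
order, have the values $0,1,\dots,F_L-1$. Indeed, by induction, those
starting with~$0$ give $0,\dots,F_{L-1}-1$, and those starting with~$10$
give the rest. We write $(n)_Z$ for the admissible word of value~$n$
without leading zeros, and $\phi(n)\coloneqq[(n)_Z0]_Z$. Thus $\phi(0)=0$
and $\phi(n)\ge n$, and a nonempty admissible word has its value in
$\phi(\N)$ if and only if it ends with~$0$.

We have
\begin{equation}\label{eq:append}
  [wb]_Z=\phi([w]_Z)+b\qquad\text{for all } w\in B^*,\ b\in B.
\end{equation}
For admissible~$w$ this is the definition of~$\phi$. Otherwise $0w$ has a
factor $011$. Replacing it by $100$ changes neither side
of~\eqref{eq:append} and lowers the number of $1$'s, so we conclude by
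induction.

\subsection{Automata}

A \emph{weighted automaton}~$\mathcal{A}$ with $s$ states is given by a row
vector $I\in R^{1\times s}$, a monoid morphism
$\mu\colon B^*\to R^{s\times s}$ and a column vector $T\in R^{s\times1}$.
It computes the function $\weight_{\mathcal{A}}(w)\coloneqq I\mu(w)T$. A
series $\sum_n f_nx^n$ is \emph{Z-regular} if
$f_n=\weight_{\mathcal{A}}((n)_Z)$ for some~$\mathcal{A}$ and all~$n$. The
following standard product construction is valid over any finite
alphabet~$B$.

\begin{lemma}\label{lem:product}
  Let $Q$ be a finite set. For $p\in Q$ and $b\in B$, let $p\cdot b\in Q$
  and $M(p,b)\in R^{D\times D}$ be given. Suppose that
  $q\colon B^*\to Q$ and $v\colon B^*\to R^{1\times D}$ satisfy
  \[
    q(wb)=q(w)\cdot b\quad\text{and}\quad v(wb)=v(w)\,M(q(w),b)
  \]
  for all $w$ and~$b$. Then each coordinate of~$v$ is computed by a
  weighted automaton with $|Q|D$ states and, if $R$ is finite, by a
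  deterministic automaton with output having $|Q||R|^D$ states.
\end{lemma}
\begin{proof}
  Use vectors and matrices made of blocks of size~$D$ indexed by~$Q$. Let
  $I$ have $v(\varepsilon)$ in block $q(\varepsilon)$, where $\varepsilon$
  is the empty word, and let $\mu(b)$ have $M(p,b)$ in block $(p,p\cdot b)$
  for each~$p$, all other blocks being zero. By induction on~$|w|$, the
  vector $I\mu(w)$ has $v(w)$ in block $q(w)$ and is zero elsewhere. Let
  $T$ select the required coordinate in every block. The deterministic
  automaton starts from $(q(\varepsilon),v(\varepsilon))$, and on
  reading~$b$ it moves from $(p,u)$ to $(p\cdot b,\,uM(p,b))$.
\end{proof}

\subsection{Isolating equations in vector form}\label{sec:vector}

Let $f$ satisfy~\eqref{eq:mahler}, and consider the row vector
\[
  g\coloneqq\bigl(f,\Phi(f),\dots,\Phi^{d-1}(f)\bigr)=\sum_{n\ge0}g_nx^n,
  \qquad g_n\in R^{1\times d}.
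\]
The first coordinate of $g_n$ is~$f_n$. We have $g=\Phi(g)\,C(x)$, where
the $d\times d$ matrix $C(x)$ has $A_1,\dots,A_d$ in its first column, ones
just above the diagonal, and zeros elsewhere. Write
$C(x)=\sum_{r\in\Z}C_rx^r$, so that $C_r=0$ unless $0\le r\le h$, and put
$g_n=0$ for $n<0$. Comparing coefficients gives
\begin{equation}\label{eq:rec}
  g_N=\sum_{k\ge0}g_k\,C_{N-\phi(k)}\qquad\text{for all } N\in\Z.
\end{equation}

\section{Regularity of the solutions}\label{sec:regularity}

\subsection{The function \texorpdfstring{$\phi$}{phi} and its patterns}
\label{sec:gaps}

For $n\in\N$, define the \emph{gap} $\gamma_n\coloneqq\phi(n+1)-\phi(n)$.

\begin{lemma}\label{lem:gap}
  We have $\gamma_n=2$ if $n\in\phi(\N)$, and $\gamma_n=1$ otherwise.
  Consequently $\phi$ is strictly increasing and
  $\phi(n+2)\ge\phi(n)+3$.
\end{lemma}
\begin{proof}
  Let $w$ and $w'$ be admissible words of equal length with values $n$ and
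  $n+1$. No admissible word of that length lies strictly between them in
  the lexicographic order. So the only candidate for an admissible word
  strictly between $w0$ and $w'0$ is~$w1$. It is admissible exactly when
  $w$ ends with~$0$, that is, when $n\in\phi(\N)$. This proves the first
  statement. Since $\phi(0)=0$ and all gaps are $1$ or~$2$, at least one of
  $n$ and $n+1$ is in $\phi(\N)$. Hence $\gamma_n+\gamma_{n+1}\ge3$.
\end{proof}

Let $J\coloneqq\{-1,0,\dots,2h\}$ and $J_n\coloneqq\{j\in J: j\le n\}$. The
\emph{pattern} of $n\in\N$ is the function
\[
  p_n\colon J_n\to\Z,\qquad p_n(j)\coloneqq\phi(n)-\phi(n-j).
\]
For $n\ge 2h$ its domain is~$J$, and knowing $p_n$ is the same as knowing
the word $\gamma_{n-2h}\cdots\gamma_n$ over $\{1,2\}$. The set~$Q$ of all
patterns is therefore finite.

\begin{lemma}\label{lem:pattern}
  Let $n\in\N$, $b\in B$ and $m=\phi(n)+b$.
  \begin{itemize}
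  \item[a)] If $k\in\N$ and $-1\le m-\phi(k)\le3h$, then $k=n-j$ for some
    $j\in J_n$.
  \item[b)] The pattern $p_m$ depends only on $p_n$ and~$b$.
  \end{itemize}
\end{lemma}
\begin{proof}
  a) The hypothesis and Lemma~\ref{lem:gap} give
  \[
    \phi(k)\le\phi(n)+2<\phi(n+2)\quad\text{and}\quad
    \phi(n)\le\phi(k)+3h\le\phi(k+2h).
  \]
  As $\phi$ is strictly increasing, $-1\le n-k\le 2h$.

  b) The domain of $p_n$ shows whether $n<2h$, and in that case it
  reveals~$n$, hence~$m$. Otherwise $m\ge n\ge2h$, and we must find
  $\gamma_{m-\ell}$ for $0\le\ell\le2h$. By Lemma~\ref{lem:gap}, this gap
  is~$2$ exactly when $\ell=m-\phi(k)$ for some $k\in\N$. By~a), this
  happens exactly when $\ell=m-\phi(n-j)=p_n(j)+b$ for some $j\in J$.
\end{proof}

\subsection{From the equation to the weighted automaton}\label{sec:proof}

The pattern also governs the passage from the coefficients around~$n$ to
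the coefficients around $\phi(n)+b$.

\begin{proposition}\label{prop:key}
  Let $n\in\N$, $b\in B$ and $m=\phi(n)+b$. For every $\ell\in J$,
  \begin{equation}\label{eq:key}
    g_{m-\ell}=\sum_{j\in J_n}g_{n-j}\,C_{p_n(j)+b-\ell}.
  \end{equation}
\end{proposition}
\begin{proof}
  Apply~\eqref{eq:rec} with $N=m-\ell$. A non-zero term has
  $\ell\le m-\phi(k)\le\ell+h$, so by Lemma~\ref{lem:pattern}\,a) we may
  restrict the sum to $k=n-j$ with $j\in J_n$. For such~$k$ we have
  $m-\ell-\phi(k)=p_n(j)+b-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $w\in B^*$ with $[w]_Z=n$, put $q(w)\coloneqq p_n$ and
  $v(w)\coloneqq(g_{n-j})_{j\in J}$. This row vector has length
  $D=d(2h+2)$, and $f_n$ is one of its coordinates. By~\eqref{eq:append}
  and Lemma~\ref{lem:pattern}\,b), $q(wb)$ is a function of $q(w)$ and~$b$.
  By~\eqref{eq:append} and~\eqref{eq:key}, $v(wb)=v(w)M(q(w),b)$, where the
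  $(j,\ell)$ block of $M(p,b)$ is $C_{p(j)+b-\ell}$ if $p(j)$ is defined,
  and zero otherwise. Lemma~\ref{lem:product} now provides both automata.
  Their sizes are as stated, by Lemma~\ref{lem:count} below.
\end{proof}

\begin{lemma}\label{lem:count}
  There are $4h+2$ patterns.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:gap}, the word
  $\gamma_{\phi(n)}\cdots\gamma_{\phi(n+1)-1}$ is $21$ if $\gamma_n=2$, and
  is $2$ if $\gamma_n=1$. Thus $\gamma_0\gamma_1\cdots$ is the Fibonacci
  word, the fixed point of $2\mapsto21$, $1\mapsto2$. This word has exactly
  $L+1$ factors of each length~$L$ \cite[Section~2.1]{Lothaire}. So the
  integers $n\ge2h$ have $2h+2$ patterns between them, and the integers
  $n<2h$ contribute $2h$ more.
\end{proof}

For $h\ge1$ the automaton $\mathcal{A}$ has at most $24dh^2$ states. So if
$R$ is finite, the vectors $\mu(w)T$ are the states of a deterministic
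automaton of size at most $|R|^{24dh^2}$ which generates~$f$ when the least
significant digit is read first.

\begin{example}
  The series $f=\prod_{i\ge0}(1+x^{F_i})$ satisfies $f=(1+x)\Phi(f)$, see
  \cite{CY}. Here $d=h=1$, $C_0=C_1=1$ and $J=\{-1,0,1,2\}$. Suppose that
  $p_n=(-2,0,1,3)$, as is the case for $n=2,5,7$, and let $m=\phi(n)$.
  Since $0$ and~$1$ are values of~$p_n$ and $2$ is not, we get
  $\gamma_m=\gamma_{m-1}=2$ and $\gamma_{m-2}=1$, so $p_m=(-2,0,2,3)$.
  Equation~\eqref{eq:key} reads
  \[
    (f_{m+1},\,f_m,\,f_{m-1},\,f_{m-2})
    =(f_n,\;f_n+f_{n-1},\;f_{n-1},\;f_{n-2}).
  \]
  For instance $f_8=f_5+f_4=2+1$, in accordance with $8=5+3=5+2+1$.
\end{example}

\subsection{Other Pisot numerations}\label{sec:Pisot}

Let $U=(u_i)_{i\ge0}$ be a strictly increasing sequence of integers with
$u_0=1$, satisfying the recurrence whose characteristic polynomial is the
minimal polynomial of a Pisot number~$\beta$. Put
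$[z_k\cdots z_0]_U\coloneqq\sum_i z_iu_i$. In this section,
$B=\{0,\dots,c\}$ contains the digits of the greedy expansions $(n)_U$, and
$\phi(n)\coloneqq[(n)_U0]_U$. As $\phi(n)\ge n$, the operator $\Phi$ is
well defined, and Section~\ref{sec:vector} applies unchanged.

Lemma~\ref{lem:gap} is no longer available: for $U=1,3,4,7,\dots$ we have
$\phi(2)=6$ and $\phi(3)=4$. In its place we use two classical facts
\cite{BH,FS}, see also \cite[Chapter~7]{Lothaire}.
\begin{itemize}
\item[(i)] The language $\mathcal{L}\coloneqq0^*\{(n)_U:n\in\N\}$ is
  regular.
\item[(ii)] For each finite $E\subset\Z$, the language
  $\{z\in E^*:[z]_U=0\}$ is regular.
\end{itemize}

\begin{theorem}\label{thm:Pisot}
  Let $f\in R[[x]]$ satisfy~\eqref{eq:mahler}, with $\Phi$ defined
  from~$U$. Then $w\mapsto f_{[w]_U}$ is computed by a weighted automaton
  on the alphabet~$B$.
\end{theorem}
\begin{proof}
  The other conjugates of $\beta$ have modulus less than~$1$, so
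  $\sum_i|u_{i+1}-\beta u_i|$ converges. Hence there is a constant $K$ with
  $\bigl|[wb]_U-\beta[w]_U\bigr|\le K$ for all $w\in B^*$ and $b\in B$. In
  particular $|\phi(k)-\beta k|\le K$. Choose an integer
  $H\ge(h+2K)/(\beta-1)$. For $w\in B^*$ with $[w]_U=n$, put
  $v(w)\coloneqq(g_{n-j})_{|j|\le H}$ and
  \[
    p_w(j)\coloneqq[w0]_U-\phi(n-j)\qquad\text{for } -H\le j\le\min(H,n).
  \]
  Let $m=[wb]_U$ and $|\ell|\le H$. A non-zero term of~\eqref{eq:rec} with
  $N=m-\ell$ has $|m-\phi(k)|\le H+h$, and so
  $\beta|n-k|\le H+h+2K\le\beta H$. Therefore
  $g_{m-\ell}=\sum_j g_{n-j}C_{p_w(j)+b-\ell}$, the sum being over the
  domain of~$p_w$. In other words, $v(wb)$ is $v(w)$ times a matrix that
  depends only on $p_w$ and~$b$.

  Next, for $|j|\le H$ and $e\in\Z$, the value $p_w(j)$ is defined and
  equals~$e$ if and only if there are words $w'\in0^*w$ and
  $w''\in\mathcal{L}$ of equal length whose digitwise difference
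  $z=w'-w''$ satisfies $[z]_U=j$ and $[z0]_U=e$. Fact~(ii) remains true
  with any integer in place of~$0$, as one sees by subtracting that integer
  from the last digit. By (i), (ii) and the closure properties of regular
  languages, each set $\{w:p_w(j)=e\}$ is regular. Only finitely many of
  these sets are nonempty, since $|p_w(j)|\le\beta H+2K$. Run complete
  deterministic automata for them in parallel, and let $q(w)$ be the state
  reached on input~$w$. Then $q(w)$ determines~$p_w$, and
  Lemma~\ref{lem:product} applies.
\end{proof}

\section*{Conclusion}

No subtraction in~$R$ was used, so Theorems~\ref{thm:main}
and~\ref{thm:Pisot} also hold over commutative semirings. Carton and
Yassawi asked whether their bound on the number of states is tight. For
deterministic automata reading the most significant digit first,
Theorem~\ref{thm:main} lowers the exponent of $|R|$ from order $dh^2$ to
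order~$dh$. For weighted automata it only improves the constant, and we do
not know whether the order $dh^2$ is optimal.

\begin{thebibliography}{HKL22}

\bibitem[AD19]{AD}
J.-P. Allouche and F.~M. Dekking, \emph{Generalized Beatty sequences and
complementary triples}, Mosc. J. Comb. Number Theory \textbf{8} (2019);
arXiv:1809.03424.

\bibitem[AS92]{AS}
J.-P. Allouche and J. Shallit, \emph{The ring of $k$-regular sequences},
Theoret. Comput. Sci. \textbf{98} (1992), 163--197.

\bibitem[Bec94]{Becker}
P.-G. Becker, \emph{$k$-regular power series and Mahler-type functional
equations}, J. Number Theory \textbf{49} (1994), 269--286.

\bibitem[BH97]{BH}
V. Bruy\`ere and G. Hansel, \emph{Bertrand numeration systems and
recognizability}, Theoret. Comput. Sci. \textbf{181} (1997), 17--43.

\bibitem[Chr79]{Christol}
G. Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables},
Theoret. Comput. Sci. \textbf{9} (1979), 141--145.

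\bibitem[CY24]{CY}
O. Carton and R. Yassawi, \emph{Mahler equations for Zeckendorf
numeration}, arXiv:2405.01953.

\bibitem[DT89]{DT}
J.-M. Dumont and A. Thomas, \emph{Syst\`emes de num\'eration et fonctions
fractales relatifs aux substitutions}, Theoret. Comput. Sci. \textbf{65}
(1989), 153--169.

\bibitem[Dum93]{Dumas}
P. Dumas, \emph{R\'ecurrences mahl\'eriennes, suites automatiques,
\'etudes asymptotiques}, Th\`ese, Universit\'e de Bordeaux~I, 1993.

\bibitem[Fro92]{Frougny}
C. Frougny, \emph{Representations of numbers and finite automata}, Math.
Systems Theory \textbf{25} (1992), 37--60.

\bibitem[FS96]{FS}
C. Frougny and B. Solomyak, \emph{On representation of integers in linear
numeration systems}, Ergodic theory of $\mathbb{Z}^d$ actions, London Math.
Soc. Lecture Note Ser., vol.~228, Cambridge University Press, 1996,
345--368.

\bibitem[HKL22]{HKL}
C. Heuberger, D. Krenn and G.~F. Lipnik, \emph{Asymptotic analysis of
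$q$-recursive sequences}, Algorithmica \textbf{84} (2022);
arXiv:2105.04334.

\bibitem[Lot02]{Lothaire}
M. Lothaire, \emph{Algebraic combinatorics on words}, Encyclopedia of
Mathematics and its Applications, vol.~90, Cambridge University Press,
2002.

\bibitem[Que10]{Queffelec}
M. Queff\'elec, \emph{Substitution dynamical systems: spectral analysis},
second ed., Lecture Notes in Mathematics, vol.~1294, Springer, 2010.

\bibitem[RS22]{RS}
M. Rigo and M. Stipulanti, \emph{Revisiting regular sequences in light of
rational base numeration systems}, Discrete Math. \textbf{345} (2022);
arXiv:2103.16966.

\end{thebibliography}
\end{document}
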